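\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introcoding}{Theorem \ref{thm:coding}}
\newtheorem*{intropartition}{Theorem \ref{thm:partition}}
\newtheorem*{introcon}{Corollary \ref{cor:consistency}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\hl}{\hat\lambda}
\newcommand{\rs}{{\restriction}}
\newcommand{\D}{\mathcal D}

\begin{document}
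\title{Coding and partition relations in Nairian models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two basic consequences of determinacy recur throughout the cumulative hierarchy of a minimal Nairian model. If \(\alpha\) has countable cofinality, Moschovakis's coding lemma holds with \(V_{\alpha+1}\) in place of the reals. Hence \(\Theta(V_{\alpha+1})\) is weakly inaccessible, which settles the case left open by Blue--Larson--Sargsyan and Goldberg--Sargsyan. For all other infinite \(\alpha\), the cardinal \(\Theta(V_\alpha)\) satisfies the partition relations with countable exponent, and its \(\omega\)-club filter is a normal measure. In particular, relative to a Woodin limit of Woodin cardinals, ZF + DC is consistent with infinitely many consecutive cardinals satisfying these relations.
\end{abstract}

\section{Introduction}

Much of the theory of cardinals under the Axiom of Determinacy rests on two facts: Moschovakis's coding lemma, which makes \(\Theta\) a limit cardinal, and the infinite exponent partition relations discovered by Martin. Both come from games on integers, and neither reaches beyond \(\Theta\). Do they have analogs at higher levels of the cumulative hierarchy? The natural place to look is in the Nairian models of Blue--Larson--Sargsyan \cite{BLS1,BLS2}, where Goldberg--Sargsyan \cite{GS} recently found a measurable cardinal at every level. This paper gives a positive answer for the minimal Nairian models.

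Write \(|X|\leq^*|Y|\) if \(X\) is a surjective image of \(Y\), and let \(\Theta(X)\) be the supremum of the ordinals that are surjective images of \(X\). Our hypotheses are those of \cite[\S3.3]{GS}. The ambient universe satisfies
\[\AD^+ + \AD_{\mathbb R} + \Theta\text{ is regular} + V = L(P(\mathbb R)) + \text{HPC},\]
where HPC is Steel's hod pair capturing. We fix \(\xi<\Theta\) and set
\[I_\xi=\textstyle\bigcup_{\beta<\xi}\beta^\omega,\qquad N^+=\HOD_{I_\xi},\qquad N=N^+\cap V_\xi.\]
We assume that \(\xi\) is strongly inaccessible in \(N^+\) and that \(N\) is a minimal Nairian model \cite[Definition 1.1]{BLS2}. These hypotheses are consistent relative to a Woodin limit of Woodin cardinals \cite{BLS1,BLS2}.

Blue--Larson--Sargsyan proved that in \(N\), \(\Theta(V_{\alpha+1})=\Theta(V_\alpha)^+\) for every infinite \(\alpha\) that is not of countable cofinality. The remaining case is recorded as open in \cite[\S1]{GS}. Our first theorem shows that there \(V_{\alpha+1}\) behaves as the reals do under AD.

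\begin{introcoding}
In \(N\), suppose \(\cf(\alpha)=\omega\). Then \(|P(\nu)|\leq^*|V_{\alpha+1}|\) for all \(\nu<\Theta(V_{\alpha+1})\). Consequently \(\Theta(V_{\alpha+1})\) is weakly inaccessible.
\end{introcoding}

The proof uses a form of determinacy for games on uncountable ordinals. Such games need not be determined in the usual sense, even for \(\omega_1\). We show that when \(\lambda=\sup_{\beta<\alpha}\Theta(V_\beta)\), every game on \(\lambda\) is won by one of the players with a randomized strategy that is coded by a subset of \(\lambda\) (Theorem \ref{thm:seeded}).

Our second theorem concerns the other levels. The relation \(\delta\to(\delta)^\gamma_\rho\) says that every coloring of the increasing \(\gamma\)-sequences from \(\delta\) with \(\rho\) colors is constant on the sequences from some set of size \(\delta\).

\begin{intropartition}
In \(N\), suppose \(\alpha>\omega\), \(\cf(\alpha)\neq\omega\), and \(\delta=\Theta(V_\alpha)\). Then \(\delta\to(\delta)^\gamma_\rho\) for all \(\gamma<\omega_1\) and \(\rho<\delta\), and the \(\omega\)-club filter on \(\delta\) is a normal \(\delta\)-complete ultrafilter.
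\end{intropartition}

Successor ordinals \(\alpha\) are included. By Kleinberg \cite{Kleinberg}, the relation with exponent \(\omega+\omega\) already implies measurability. Thus the next corollary strengthens the solution in \cite{GS} to the problem of Henle--Mathias--Woodin \cite{HMW}.

\begin{introcon}
Relative to a Woodin limit of Woodin cardinals, it is consistent with \(\mathrm{ZF}+\mathrm{DC}+\AD\) that the cardinals \(\delta\) satisfying \(\delta\to(\delta)^\gamma_2\) for all \(\gamma<\omega_1\) form a proper class and include \(\Theta^{+n}\) for every \(n<\omega\).
\end{introcon}

The obstacle to such results is that sets in \(N\) are defined from countable sequences of ordinals \(t\), and \(\HOD_t\) has no known fine structure. We treat \(\HOD_t\) as a generic extension of \(\HOD\) and study its countable hulls. The Dodd--Jensen lemma shows that certain hulls compute the truth in \(N\) correctly. An analysis of iteration trees shows that such hulls can be generated by ordinals below a prescribed bound.

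We do not obtain uncountable exponents, and we do not prove Sargsyan's quasi-club conjecture \cite[\S4]{GS}.

\paragraph{Historical notes.}
The closest precedent for Theorem \ref{thm:coding} is Woodin's coding lemma for \(L(V_{\lambda+1})\) \cite{WoodinSEM}, which assumes \(I_0\). The randomization we use comes from the generic codes of Kechris--Woodin \cite{KW}. A similar notion appears in the work of Mohammadpour--Sargsyan on dense ideals \cite{MS}.

Steel proved that the regular uncountable cardinals below \(\Theta\) in \(L(\mathbb R)\) are measurable by studying the direct limit of iterates of a mouse \cite[Theorem 8.27]{SteelOutline}. In that tradition, Blue--Larson--Sargsyan \cite[\S3]{BLS2} showed that the \(\omega\)-club filter measures the sets that lie in \(\HOD\). The use of closure points and the initial segment condition in Lemma \ref{lma:support} is adapted from their argument. The forcing in Section \ref{sec:partition} combines Vop\v{e}nka forcing with tree Prikry forcing, and is related to Henle's Magidor-like forcing \cite{Henle}.

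\section{Countable hulls of \(\HOD\)}\label{sec:hulls}

We work in the ambient determinacy model, which satisfies DC. A \emph{strong cardinal}, with no model specified, is a cardinal below \(\xi\) that is \({<}\xi\)-strong in \(\HOD\).

\subsection{Preliminaries}

We use the following facts about \(N\). The first is part of the definition of minimality. For the others, see \cite[\S3.3]{GS}.
\begin{enumerate}[(N1)]
\item No inaccessible cardinal of \(\HOD\) below \(\xi\) is a limit of strong cardinals.
\item The strong cardinals are the ordinals \(\Theta(V_\alpha)^N\) for \(\alpha>\omega\) with \(\cf(\alpha)\neq\omega\). In \(N\), \(\Theta(V_\alpha)\) is regular for all infinite \(\alpha\), and \(\Theta(V_{\omega+n+1})=\Theta^{+n}\).
\item In \(N\), if \(\cf(\alpha)=\omega\) and \(\lambda=\sup_{\beta<\alpha}\Theta(V_\beta)\), then each of \(V_{\alpha+1}\) and \(\lambda^\omega\) is a surjective image of the other.
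\end{enumerate}

\begin{lma}\label{lma:closure}
Suppose \(t\in I_\xi\) and \(x\in N\) is \(\OD_t\). The \(\OD_t\) subsets of \(x\) belong to \(N\), and their canonical well-order has length less than \(\xi\). Every \(\omega\)-sequence of elements of \(x\) belongs to \(N\).
\end{lma}
\begin{proof}
The first assertion follows from the definition of \(N^+\) and the inaccessibility of \(\xi\) there. Inaccessibility also gives \(\beta<\xi\) such that each element of \(x\) is \(\OD\) from an element of \(\beta^\omega\). So the terms of a given sequence are all \(\OD_u\) for a single \(u\in I_\xi\). Their positions in the canonical well-order of \(x\cap\OD_u\) form another element of \(I_\xi\), from which, with \(t\) and \(u\), the sequence is definable.
\end{proof}

A \emph{pair} is a least branch hod pair \((P,\Sigma)\) with scope \(\HC\), in the sense of \cite{SteelBook}, such that \(P\) is a countable model of ZFC. An \emph{iterate} is the last pair of a countable stack whose main branch does not drop. An \emph{embedding of pairs} \(e:(P,\Sigma)\to(Q,\Lambda)\) is an elementary embedding such that \(\Sigma\) is the pullback \(\Lambda^e\). We often omit the strategy from the notation. The following results are standard.
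\begin{enumerate}[(H1)]
\item (Comparison \cite[Chapter 9]{SteelBook}.) Iteration maps are embeddings of pairs, and the pullback of a pair under an elementary embedding is a pair. If \(P\) embeds in \(Q\) and \(Q\) embeds in an iterate of \(P\), then \(P\) and \(Q\) have a common iterate. An iteration map is pointwise least on the ordinals among the embeddings between the same two pairs (Dodd--Jensen). The iterates \(R\) of \(P\) form a countably directed system, with direct limit \(M_\infty(P)\) and limit maps \(\pi_R\).

\item (Normalization \cite{SS}.) Every iterate of \(P\) is reached by a single normal tree, with the same iteration map.

\item (The \(\HOD\) analysis \cite[Chapter 11]{SteelBook}, \cite{SteelSuslin}.) \(\HOD\cap V_\Theta\) is the universe of a hod premouse \(\mathcal H\) whose cutpoint Woodin cardinals are cofinal in \(\Theta\). For each of them, \(\theta\), there is a pair \(Q\) with \(M_\infty(Q)=\mathcal H|\theta\). For any such \(Q\), if \(\eta=\pi_Q(\bar\eta)\) is a smaller cutpoint Woodin cardinal, then \(M_\infty(Q|\bar\eta)=\mathcal H|\eta\), with the restriction of \(\pi_Q\) as limit map.

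\item (Generic interpretability \cite[\S11.1]{SteelBook}.) Suppose \(Q\) is a pair with infinitely many Woodin cardinals above \(\eta\), bounded in \(Q\). There is a \(\Col(\omega,\eta)\)-name \(\dot\Psi\in Q\) with the following property. Let \(i:Q\to W\) be an iteration map, let \(\Psi\) be the strategy of \(W|i(\eta)\), and let \(g\subseteq\Col(\omega,i(\eta))\) be \(W\)-generic. Then
\[(\HC^{W[g]},\in,i(\dot\Psi)^g)\prec(\HC,\in,\Psi).\]
Theorem 11.1.1 of \cite{SteelBook} gives the name. Elementarity is the usual consequence of genericity iterations and the universal Baireness of the strategy in \(W[g]\).

\item (\(\infty\)-Borel codes; see \cite[Theorem 12.11]{BLS2}.) If \(\beta<\Theta\) and \(B\subseteq\beta^\omega\) is \(\OD\), there are \(\chi<\Theta\), a set \(S\subseteq\chi\) in \(\HOD\), and a formula \(\varphi\) such that \(x\in B\) if and only if \(L_\chi[S,x]\vDash\varphi(S,x)\). The bound on \(\chi\) comes from the usual Skolem hull argument.
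\end{enumerate}

Premice are Jensen indexed. A normal tree may use an extender \(E\) from the sequence of a model, or the extender \(E^+\), which is \(E\) followed by the order zero measure on \(\lambda(E)\). In either case we write \(\hl\) for \(\lambda(E)\). The ordinals \(\hl(E_\gamma)\) increase with \(\gamma\), and \(E_\gamma\) is applied at the least node \(\iota\) with \(\crit(E_\gamma)<\hl(E_\iota)\). All later models agree with \(M_\gamma\) below \(\hl(E_\gamma)\), which is inaccessible in them. The generators of \(E_\gamma\) are at most \(\hl(E_\gamma)\) and lie below the image of its critical point. They are below all later critical points on any branch that uses \(E_\gamma\).

\subsection{Factoring iterations}

The part of a normal tree that follows a node on its main branch need not be a tree on the model at that node. The next lemma gives a sufficient condition, which minimality will supply.

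\begin{lma}\label{lma:factor}
Let \(\mathcal T\) be a normal tree from a pair \(P\) to an iterate \(Q\). Suppose that in \(Q\), no inaccessible \(\kappa<\nu\) is a limit of \({<}\nu\)-strong cardinals. Let \(\beta\) be a node of the main branch such that \(\hl(E_\iota)\leq\nu\) for all \(\iota<\beta\) and the branch embedding \(i:M_\beta\to Q\) is the identity on \(\nu\). Then \(Q\) is an iterate of \(M_\beta\) with iteration map \(i\).
\end{lma}
\begin{proof}
We may assume that \(\beta\) is not the last node. The next extender on the main branch has critical point at least \(\nu\), so \(\hl(E_\beta)>\nu\). It suffices to show that no \(E_\gamma\) with \(\gamma\geq\beta\) is applied at a node less than \(\beta\). For then the rest of \(\mathcal T\) is a normal tree on \(M_\beta\), and it follows the tail strategy because the strategy of \(P\) normalizes well.

Suppose \(\gamma\) is the least counterexample. Every node in \([\beta,\gamma]\) is at or above \(\beta\) in the tree order, while \(\gamma+1\) is not. Since the last node is above \(\beta\), there is a least node greater than \(\gamma\) that is above \(\beta\). It is a successor \(\gamma'+1\), and its tree predecessor is in \([\beta,\gamma]\). Let \(\zeta+1\) be the least node greater than \(\gamma\) on the branch to \(\gamma'\). As \(\gamma'\) is not above \(\beta\), the tree predecessor of \(\zeta+1\) is less than \(\beta\). Put \(\kappa=\crit(E_\zeta)\), \(\mu=\crit(E_{\gamma'})\), and \(\epsilon=\hl(E_\zeta)\). The rules for normal trees give
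\[\kappa<\nu<\epsilon\qquad\text{and}\qquad\kappa<\mu<\epsilon.\]

We claim that \(Q|\epsilon\) satisfies that \(\mu\) is strong. If \(E_{\gamma'}\) does not come from the top extender of \(M_{\gamma'}\), its restrictions witness this, since they belong to \(M_{\gamma'}|\epsilon=Q|\epsilon\). Suppose that it does. The top extender of \(M_{\zeta+1}\), if there is one, has its critical point in the range of the ultrapower map, so this point is not \(\mu\). The later critical points on the branch to \(\gamma'\) are at least \(\epsilon\). Hence this branch drops in model after \(\zeta+1\). The last drop is to a proper initial segment of some \(M_\iota\) with \(\iota>\zeta\). The top extender of that segment has critical point \(\mu\) and index above \(\epsilon\), and its restrictions witness the claim.

The extender from which \(E_\zeta\) comes gives an elementary embedding of \(Q|\kappa\) into \(Q|\epsilon\) that fixes \(\kappa\) pointwise. By the claim, \(Q|\kappa\) has unboundedly many strong cardinals, and each of them is strong in \(Q|\epsilon\). Thus in \(Q\), \(\kappa\) is an inaccessible limit of \({<}\nu\)-strong cardinals, a contradiction.
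\end{proof}

Suppose \(M=M_\infty(P)=\mathcal H|\theta\) with \(\theta>\xi\). Let \(s=\ran(\pi_P)\), and for a set of ordinals \(a\subseteq M\) let
\[\Hull(a)=\{f(b): f\in s,\ b\in a^{<\omega}\}.\]
A \emph{support} of an ordinal \(x\) is a set of the form \(\ran(\pi_R)\) that contains \(x\), where \(R\) is an iterate of \(P\).

\begin{lma}\label{lma:support}
Suppose \(\delta\in s\cap\xi\) is a strong cardinal or a limit of strong cardinals.
\begin{enumerate}[(1)]
\item Every \(x<\delta\) has a support contained in \(\Hull(\delta)\).
\item If \(\delta\) is strong, \(\nu<\delta\), and \(\Hull(\nu)\cap\delta=\nu\), then every \(x<\nu\) has a support contained in \(\Hull(\nu+1)\).
\end{enumerate}
\end{lma}
\begin{proof}
In case (1), put \(\nu=\delta\). In both cases, a cardinal below \(\nu\) that is \({<}\nu\)-strong in \(M\) is \({<}\delta\)-strong; in case (2) this is because the least failure would belong to \(\Hull(\nu)\cap\delta\). Such a cardinal is therefore strong. By (N1), no inaccessible of \(M\) below \(\nu\) is a limit of \({<}\nu\)-strong cardinals.

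Take an iterate \(Q\), reached by a normal tree, such that \(x\) and \(\nu\) have preimages \(\bar x\) and \(\bar\nu\) under \(\pi_Q\). Let \(\bar\delta\) be the preimage of \(\delta\). Let \(\beta\) be the first node of the main branch whose embedding into \(Q\) is the identity on \(\bar\nu\).

Consider an extender \(F\) used on the main branch before \(\beta\), say \(F=E\) or \(F=E^+\). Let \(M_\iota\) be the model to which it is applied, \(j:M_\iota\to Q\) the branch embedding, and \(\mu=\crit(F)<\bar\nu\). If \(\mu\) were above the image of \(\delta\) in \(M_\iota\), that image would equal \(\bar\delta\), contrary to \(\mu<\bar\nu\). So \(j(\mu)\leq\bar\delta\). Hence \(\hl(F)\leq\bar\delta\), and the generators of \(F\) are below \(\bar\delta\).

In case (2), we claim that \(\hl(F)\leq\bar\nu\). Suppose not. Let \(K\) be the hull in \(Q\) of \(\bar\nu\) and the image of \(P\). Then \(\pi_Q[K]\subseteq\Hull(\nu)\), so \(K\cap\bar\delta=\bar\nu\). The model \(M_\iota\) is generated by the image of \(P\) and ordinals below \(\mu\), so \(\ran(j)\subseteq K\). As \(j(\mu)\geq\hl(F)>\bar\nu\), it follows that \(j(\mu)=\bar\delta\). For \(h:\mu^n\to\mu\) in \(M_\iota\) and \(b\in\bar\nu^n\),
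\[i_E(h)(b)=j(h)(b)\in K\cap\bar\delta=\bar\nu.\]
Thus \(E\rs\bar\nu\) is a whole proper initial segment of \(E\). By the initial segment condition it belongs to \(Q\), where it witnesses that \(\mu\) is superstrong. So \(M_\iota|\mu=Q|\mu\) has unboundedly many strong cardinals. Applying \(\pi_Q\circ j\), we find that \(\delta\) is a limit of \({<}\delta\)-strong cardinals, contrary to (N1). This proves the claim.

In both cases Lemma \ref{lma:factor} now applies to \(\bar\nu\) and \(R=M_\beta\). So \(\pi_R\) agrees with \(\pi_Q\) on \(\bar\nu\) and on the generators of the branch to \(\beta\). In particular \(\pi_R(\bar x)=x\). Since \(R\) is generated by the image of \(P\) and these generators, \(\ran(\pi_R)\) is the required support.
\end{proof}

\subsection{Correct hulls}\label{sec:correct}

Fix the following:
\begin{itemize}
\item an ordinal \(\delta<\xi\) that is a strong cardinal or a limit of strong cardinals;
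\item a sequence \(t\in I_\xi\) and an \(\OD_t\) set \(A\subseteq\delta^\omega\).
\end{itemize}
By (H5), choose \(S,\chi,\varphi\) such that \(y\in A\) if and only if \(L_\chi[S,t,y]\vDash\varphi(S,t,y)\). Choose cutpoint Woodin cardinals \(\eta<\theta\) of \(\mathcal H\) above \(\xi\) and \(\chi\), with infinitely many Woodin cardinals between them. Let \(M=\mathcal H|\theta=M_\infty(P)\). Passing to an iterate, we may assume that \(s=\ran(\pi_P)\) contains \(\delta,S,\chi,\eta\), and each \(t(n)\).

By Vop\v{e}nka's theorem and Lemma \ref{lma:closure}, \(\HOD_t=\HOD[G]\), where \(G\) is generic for a poset of size less than \(\xi\). So \(M[G]=\HOD_t\cap V_\theta\). Every \(\Col(\omega,\eta)\)-generic extension of \(M[G]\) is also one of \(M\).

There is a formula \(\psi\) with the following property. Suppose \(Q\) is a pair with direct limit \(M\), and \(\pi_Q\) sends \(\bar\eta,\bar S,\bar\chi\) to \(\eta,S,\chi\). Let \(\Psi\) be the strategy of \(Q|\bar\eta\). Then for \(u,y\in\bar\eta^\omega\),
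\begin{equation}\label{eq:psi}
L_\chi[S,\pi_Q\circ u,\pi_Q\circ y]\vDash\varphi
\iff(\HC,\in,\Psi)\vDash\psi(Q|\bar\eta,\bar S,\bar\chi,u,y).
\end{equation}
Indeed, by (H3), the structure \(\mathcal H|\eta\) and the map \(\pi_Q\rs\bar\eta\) are interpreted in \((\HC,\in,\Psi)\) through the system of iterates of \(Q|\bar\eta\). By Moschovakis's coding lemma \cite[7D.5]{Mos}, the relations on \(\eta\) are uniformly definable there from reals. The left side of \eqref{eq:psi} is a second-order statement over \(\mathcal H|\eta\).

Let \(\dot\Psi\in s\) be the image of the name that (H4) provides for \(P\) and the preimage of \(\eta\). Let \(\dot A\in M[G]\) be a \(\Col(\omega,\eta)\)-name for
\[\{y\in\delta^\omega:(\HC,\in,\dot\Psi)\vDash\psi(M|\eta,S,\chi,t,y)\}.\]
Let \(s^*\) be any countable elementary substructure of \(M[G]\), with the predicates of \(M\), that includes \(s\) and contains \(G\), \(t\), and \(\dot A\). For \(a\subseteq\delta\), put
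\[Z(a)=\{f(b):f\in s^*,\ b\in a^{<\omega}\}\prec M[G].\]

\begin{defn}
A countable \(a\subseteq\delta\) is \emph{good} if \(Z(a)\cap\delta=a\) and every element of \(a\) has a support contained in \(Z(a)\).
\end{defn}

\begin{prp}\label{prp:correct}
Suppose \(a\) is good, and let \(\sigma:Q[\bar G]\to Z(a)\) invert the transitive collapse. Write bars for preimages under \(\sigma\), and let \(A_a=\{y\in\bar\delta^\omega:\sigma\circ y\in A\}\). If \(h\subseteq\Col(\omega,\bar\eta)\) is \(Q[\bar G]\)-generic, then
\[(\HC^{Q[\bar G][h]},\in,\bar{\dot A}^{\,h})\prec(\HC,\in,A_a).\]
\end{prp}
\begin{proof}
Choose countably many iterates \(R\) of \(P\), including \(P\) itself, such that the sets \(\ran(\pi_R)\) are contained in \(Z(a)\) and cover \(a\). Let \(R'\) be a common iterate of them with \(Z(a)\cap M\subseteq\ran(\pi_{R'})\). Make \(Q\) a pair by pulling back along \(e'=\pi_{R'}^{-1}\circ\sigma\). For each chosen \(R\), let \(e=\sigma^{-1}\circ\pi_R\). Then \(e'\circ e\) is the iteration map from \(R\) to \(R'\), so \(e\) is an embedding of pairs.

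By (H1), there are iteration maps \(i:Q\to W\) and \(j:R'\to W\). In particular \(M_\infty(Q)=M\). Applying Dodd--Jensen to \(Q\) and then to \(R\), we have
\[i\circ e\leq j\circ e'\circ e\leq i\circ e\]
pointwise on the ordinals. So these maps are equal, and \(\pi_Q\) agrees with \(\sigma\) on \(\ran(e)\). Hence \(\pi_Q\) agrees with \(\sigma\) on \(\bar\delta\) and on \(\sigma^{-1}[s]\). By \eqref{eq:psi}, \(\psi\) defines \(A_a\) over \((\HC,\in,\Psi)\) from the parameters \(Q|\bar\eta,\bar S,\bar\chi,\bar t\), where \(\Psi\) is the strategy of \(Q|\bar\eta\).

It remains to see that \(\bar{\dot\Psi}\) is forced to equal the name \(\dot\Psi_Q\) that (H4) provides for \(Q\). Taking \(R=P\) above, \(i\circ e\) is the iteration map from \(P\) to \(W\). So (H4) applies to both \(i(\bar{\dot\Psi})\) and \(i(\dot\Psi_Q)\), and they have the same value under every \(W\)-generic filter. They are forced to be equal over \(W\), and elementarity transfers this to \(Q\). The proposition now follows from (H4) for \(Q\).
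\end{proof}

\section{The coding lemma}

In this section, \(\alpha>\omega\) has countable cofinality and \(\lambda=\sup_{\beta<\alpha}\Theta(V_\beta)^N\). By (N2), \(\lambda\) is a limit of strong cardinals.

Let \(\mathcal U\) be the normal fine measure on \(P_{\omega_1}(\lambda)\) given by \(\AD_{\mathbb R}\). It is unique \cite{WoodinUnique}, hence \(\OD\). A property holds of \emph{almost every} \(g\in\lambda^\omega\) if for \(\mathcal U\)-almost every \(a\), it holds of comeager many \(g\in a^\omega\). This defines a proper \(\OD\) filter on \(\lambda^\omega\).

\begin{defn}
A \emph{seeded strategy} is a partial function \(\tau:\lambda^{<\omega}\times\lambda^{<\omega}\to\lambda\). Given a seed \(g\in\lambda^\omega\) and a position \(u\), let \(\tau_g(u)=\tau(g\rs n,u)\) for the least \(n\) such that this is defined.

In a game of length \(\omega\) on \(\lambda\), we say \(\tau\) is \emph{winning} for a player if for every sequence \(x\) of moves of the opponent, for almost every \(g\), following \(\tau_g\) against \(x\) yields an infinite run won by that player. We write \(\tau_g[x]\) for the resulting sequence of that player's moves.
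\end{defn}

\begin{thm}\label{thm:seeded}
For every \(A\subseteq\lambda^\omega\) in \(N\), one of the players in the game with payoff \(A\) has a winning seeded strategy that belongs to \(N\).
\end{thm}
\begin{proof}
Fix \(t\) such that \(A\) is \(\OD_t\), and use the notation of Section \ref{sec:correct} with \(\delta=\lambda\).

First, \(\mathcal U\)-almost every \(a\) is good. Normality gives \(Z(a)\cap\lambda=a\) almost everywhere. If almost every \(a\) had an element with no support in \(Z(a)\), normality would give a single such element \(x\). But by Lemma \ref{lma:support}(1), \(x\) has a support in \(\Hull(b)\) for some countable \(b\subseteq\lambda\), and almost every \(a\) includes \(b\).

Fix one good \(a\). The game with payoff \(A_a\) is played on a countable set, so it is determined. Say II wins; the other case is symmetric. By Proposition \ref{prp:correct}, it is forced over \(Q[\bar G]\), and hence over \(M[G]\), that II wins the game with payoff \(\dot A\). Let \(\dot r\in s^*\) name a winning strategy. By the proposition again, for every good \(a\) and every generic \(h\), the strategy \(\bar{\dot r}^{\,h}\) really is winning for II in the game with payoff \(A_a\).

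List the functions from \(\lambda^{<\omega}\) to \(\eta\) that belong to \(s^*\) as \(\langle f_n:n<\omega\rangle\). Identify \(\lambda\) with \(\omega\times\lambda^{<\omega}\) by G\"odel pairing, and define \(e:\lambda\to\eta\) by \(e(n,b)=f_n(b)\). Then \(e[a]=Z(a)\cap\eta\) for good \(a\). Define
\[\tau(p,u)=\beta\iff e\circ p\Vdash^{M[G]}_{\Col(\omega,\eta)}\dot r(u)=\beta.\]
The part of \(\tau\) in which \(p\) involves a fixed finite list of the \(f_n\) is \(\OD_t\). So \(\tau\in N\) by Lemma \ref{lma:closure}.

Given \(x\in\lambda^\omega\), almost every \(a\) is good and includes \(\ran(x)\). For such \(a\), comeager many \(g\in a^\omega\) have the property that \(e\circ g\) is generic over \(Z(a)\). For these \(g\), the restriction of \(\tau_g\) to positions from \(a\) is the image under \(\sigma\) of a winning strategy for \(A_a\). Thus \(\tau\) is winning.
\end{proof}

\begin{thm}\label{thm:coding}
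In \(N\), suppose \(\cf(\alpha)=\omega\). Then \(|P(\nu)|\leq^*|V_{\alpha+1}|\) for all \(\nu<\Theta(V_{\alpha+1})\). Consequently \(\Theta(V_{\alpha+1})\) is weakly inaccessible.
\end{thm}
\begin{proof}
For \(\alpha=\omega\) this is Moschovakis's theorem, so assume \(\alpha>\omega\). In \(N\), \(|\lambda|\leq^*|V_\alpha|\), so \(|P(\lambda)|\leq^*|V_{\alpha+1}|\). By (N3), \(N\) therefore contains a surjection \(w\mapsto\tau^w\) from \(\lambda^\omega\) onto its set of seeded strategies. It also contains a surjection \(\phi:\lambda^\omega\to\nu+1\).

Code tagged tuples from \(\lambda^\omega\) by elements of \(\lambda^\omega\). Let \(\langle U_c:c\in\lambda^\omega\rangle\) be the least fixed point of the following clauses, with \(U_c=\emptyset\) for codes of no listed form:
\begin{itemize}
\item \(U_{\langle0,x\rangle}=\{\phi(x)\}\) and \(U_{\langle1,c,d\rangle}=U_c\cup U_d\).
\item \(\beta\in U_{\langle2,w\rangle}\) if and only if there is \(d\) such that \(\beta\in U_{\tau^w_g[d]}\) for almost every \(g\). Here \(\tau^w\) plays as I.
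\item \(\beta\in U_{\langle3,w,x\rangle}\) if and only if there is \(y\) with \(\phi(y)<\phi(x)\) such that \(\beta\in U_{\tau^w_g[\langle3,w,y\rangle]}\) for almost every \(g\). Here \(\tau^w\) plays as II.
\end{itemize}
The clauses are monotone, so the fixed point exists. It is ordinal definable from the two surjections, so it belongs to \(N\). We show that every \(X\subseteq\nu\) in \(N\) equals some \(U_c\).

Suppose \(X\) is a counterexample. Call \(c\) \emph{sound} if \(U_c\subseteq X\), and for sound \(c\) let \(|c|=\min(X\setminus U_c)\). By the first clause, \(|c|\) attains no maximum on the sound codes. Consider the game in which I builds \(c\) and II builds \(d\), and II wins if either \(c\) is unsound or \(d\) is sound with \(|d|>|c|\). Apply Theorem \ref{thm:seeded}.

Suppose \(\tau^w\) is winning for I. For each \(d\), the code \(\tau^w_g[d]\) is sound for almost every \(g\). So \(\langle2,w\rangle\) is sound. If \(d\) is sound, then moreover \(|\tau^w_g[d]|\geq|d|\) for almost every \(g\), and so \(X\cap|d|\subseteq U_{\langle2,w\rangle}\). Thus \(|\langle2,w\rangle|\) is a maximum, which is impossible.

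Suppose \(\tau^w\) is winning for II, and write \(c_x=\langle3,w,x\rangle\). We show by induction on \(\phi(x)\) that \(c_x\) is sound and \(X\cap\phi(x)\subseteq U_{c_x}\). If \(\phi(y)<\phi(x)\), then \(c_y\) is sound and \(|c_y|\geq\phi(y)\). So for almost every \(g\), the response \(d=\tau^w_g[c_y]\) is sound and \(|d|>\phi(y)\). The soundness of these responses makes \(c_x\) sound. If \(\phi(y)\in X\), they all satisfy \(\phi(y)\in U_d\), so \(\phi(y)\in U_{c_x}\). This completes the induction. Taking \(\phi(x)=\nu\),  we get \(U_{c_x}=X\), a contradiction.

Hence \(|P(\nu)|\leq^*|\lambda^\omega|\leq^*|V_{\alpha+1}|\) in \(N\). For infinite \(\nu\) we have \(|\nu^+|\leq^*|P(\nu)|\), so \(\nu^+<\Theta(V_{\alpha+1})\). Thus \(\Theta(V_{\alpha+1})\) is a limit cardinal, and it is regular by (N2).
\end{proof}

\section{Partition relations}\label{sec:partition}

In this section, \(\delta=\Theta(V_\alpha)^N\), where \(\alpha>\omega\) and \(\cf(\alpha)\neq\omega\). So \(\delta\) is strong, and it is regular in \(N\). For \(\nu<\delta\), \(N\) satisfies \(|\nu^\omega|\leq^*|(V_\alpha)^\omega|\leq^*|V_\alpha|\). Hence
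\begin{equation}\label{eq:small}
\text{for }\nu<\delta\text{, there is no surjection from }\nu^\omega\text{ onto }\delta\text{ in }N.
\end{equation}

For \(C\subseteq\delta\), let \([C]^\gamma_*\) be the set of \(F:\gamma\to C\) such that each \(F(i)\) has cofinality \(\omega\) and exceeds \(\sup_{j<i}F(j)\). We will prove the following uniform partition property.

\begin{prp}\label{prp:uniform}
Suppose \(1\leq\gamma<\omega_1\) and \(R\subseteq\delta^\omega\times\delta^\gamma\) belongs to \(N\). There is a club \(C\subseteq\delta\) in \(N\) such that for each \(z\in\delta^\omega\), the truth value of \((z,F)\in R\) is the same for all \(F\in[C]^\gamma_*\) with \(F(0)>\sup z\).
\end{prp}

\subsection{Generic sequences over good hulls}

Suppose \(R\subseteq\delta^\omega\times\delta\) is \(\OD_t\), \(\mathbb P\in\HOD_t\) is a poset on an ordinal below \(\xi\), and \(\dot y\in\HOD_t\) is a \(\mathbb P\)-name for an element of \(\delta^\omega\). Apply Section \ref{sec:correct} to
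\[A=\{y\oplus e:(y,\sup e)\in R\},\]
where \(\oplus\) interleaves two sequences. Choose \(s^*\) to contain \(\mathbb P\) and \(\dot y\).

\begin{lma}\label{lma:transfer}
There are disjoint open sets \(\D^+,\D^-\subseteq\mathbb P\) in \(s^*\), with dense union, such that for every good \(a\) and every \(Z(a)\)-generic filter \(K\subseteq\mathbb P\cap Z(a)\),
\[(\dot y^K,\sup a)\in R\iff K\cap\D^+\neq\emptyset.\]
\end{lma}
\begin{proof}
Use an isomorphism of completions in \(s^*\) to regard \(\dot A\) as a name for \(\mathbb P\times\Col(\omega,\eta)\). Let \(\dot e\in s^*\) be a \(\Col(\omega,\eta)\)-name for a surjection from \(\omega\) onto \(\delta\). Let \(\D^+\) be the set of \(p\) such that \((p,\emptyset)\) forces \(\dot y\oplus\dot e\in\dot A\). Define \(\D^-\) in the same way from the negation.

Given \(a\) and \(K\), Proposition \ref{prp:correct} shows that in every further \(\Col(\omega,\bar\eta)\)-extension of the collapse of \(Z(a)[K]\), this statement has the truth value of \((\dot y^K,\sup a)\in R\). So \(K\) meets the corresponding set \(\D^\pm\). Every condition in \(Z(a)\) belongs to some such \(K\), so \(\D^+\cup\D^-\) is dense by elementarity.
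\end{proof}

Write \(\D_0=\D^+\cup\D^-\). Let \(C_0\) be the set of limit points of \(\{\nu<\delta:Z(\nu)\cap\delta=\nu\}\). This set is defined from countably many functions in \(\HOD_t\) from \(\delta^{<\omega}\) to \(\delta\). By Lemma \ref{lma:closure} and the regularity of \(\delta\), it is a club that belongs to \(N\).

In each application there will be a partial \(\OD_t\) function assigning a condition \(p(\D,v)\) to a dense open \(\D\in\HOD_t\) and a countable sequence \(v\) of ordinals below \(\delta\). We also put into \(s^*\) the function
\[(\D,\nu_0)\longmapsto\{p(\D,v):\text{the entries of }v\text{ are below }\nu_0\},\]
which belongs to \(\HOD_t\).

\begin{lma}\label{lma:hull}
Suppose \(\nu\in C_0\) and \(\mathcal V\) is a countable set of sequences, each bounded in \(\nu\). Then every countable subset of \(\nu\) is contained in a good \(a\subseteq\nu\) such that \(p(\D,v)\in Z(a)\) whenever \(\D\in Z(a)\), \(v\in\mathcal V\), and \(p(\D,v)\) is defined.
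\end{lma}
\begin{proof}
By Lemma \ref{lma:support}(2), each \(x<\nu\) has a support contained in \(Z(\nu)\). If \(\D\in Z(\nu)\) and \(\nu_0<\nu\), the set displayed above belongs to \(Z(\nu)\). By \eqref{eq:small} it has order type less than \(\delta\). Since \(Z(\nu)\cap\delta=\nu\), it is contained in \(Z(\nu)\). Every countable subset of \(Z(\nu)\) lies in \(Z(b)\) for a countable \(b\subseteq\nu\), so we obtain \(a\) by closing off in \(\omega\) steps.
\end{proof}

\subsection{The induction on the exponent}

\begin{proof}[Proof of Proposition \ref{prp:uniform}]
We proceed by induction on \(\gamma\). Fix \(t\) such that \(R\) is \(\OD_t\) and \(\gamma\) is countable in \(\HOD_t\). We use \(t\) to code countable sequences of ordinals as \(\omega\)-sequences, and we identify \(\OD_t\) sets with their ordinal codes.

\medskip\noindent\emph{The case \(\gamma=1\).}
Let \(\mathbb P\) be the Vop\v{e}nka poset of nonempty \(\OD_t\) subsets of \(\delta^\omega\), and let \(\dot y\) be its canonical name. Every dense open \(\D\in\HOD_t\) covers \(\delta^\omega\). Let \(p(\D,z)\) be the least member of \(\D\) containing \(z\).

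Suppose \(\nu\in C_0\) has cofinality \(\omega\) and \(\sup z<\nu\). By Lemma \ref{lma:hull} with \(\mathcal V=\{z\}\), there is a good \(a\), cofinal in \(\nu\), such that the conditions in \(Z(a)\) containing \(z\) form a \(Z(a)\)-generic filter. By Lemma \ref{lma:transfer}, \((z,\nu)\in R\) if and only if \(p(\D_0,z)\in\D^+\). This does not depend on \(\nu\), so \(C_0\) is as required.

\medskip\noindent\emph{The case \(\gamma=\gamma'+1>1\).}
Apply the first case with \((z,F\rs\gamma')\) as the parameter. On the resulting club, the truth value of \((z,F)\in R\) depends only on \((z,F\rs\gamma')\). Apply the induction hypothesis to this dependence and intersect the two clubs.

\medskip\noindent\emph{The case that \(\gamma\) is a limit.}
Write \(\gamma=\gamma_0+\gamma_1+\cdots\) with \(1\leq\gamma_n<\gamma\), choosing the decomposition in \(\HOD_t\). Call a set \(E\subseteq\delta^{\gamma_n}\) in \(N\) \emph{large} if it includes \([C]^{\gamma_n}_*\) for some club \(C\in N\). By the induction hypothesis, the large sets form an ultrafilter in \(N\). This ultrafilter is \(\OD\).

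A \emph{node of length \(n\)} is a tuple \(v=\langle z,F_0,\dots,F_{n-1}\rangle\) with \(z\in\delta^\omega\) and \(F_i\in\delta^{\gamma_i}\). A condition of \(\mathbb P\) is a pair \((n,T)\) such that:
\begin{itemize}
\item \(T\) is a nonempty \(\OD_t\) set of nodes of length at least \(n\), closed under initial segments of length at least \(n\);
\item for each \(v\in T\), the set \(\{F:v^\frown F\in T\}\) is large.
\end{itemize}
Put \((n',T')\leq(n,T)\) if \(n'\geq n\) and \(T'\subseteq T\). A sequence \(x=\langle z,F_0,F_1,\dots\rangle\) \emph{follows} \((n,T)\) if its initial node \(x\rs m\) of length \(m\) is in \(T\) for all \(m\geq n\). The conditions that \(x\) follows form a filter, closed under greatest lower bounds.

Each ordinal entry of such a sequence is decided by densely many conditions, since we may raise \(n\) and restrict \(T\) to the nodes with a given value there. Let \(\dot y\) name the sequence so determined. We apply the previous subsection to the relation \((z,F_0{}^\frown F_1{}^\frown\cdots)\in R\), in which the coordinate \(\sup a\) plays no role.

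Let \(\D\in\HOD_t\) be dense open. A node \(v\) of length \(n\) has \emph{\(\D\)-rank} \(0\) if \(v\in T\) for some \((n,T)\in\D\). In that case let \(p(\D,v)\) be the least such condition. Otherwise, the rank of \(v\) is the least \(\beta\), if any, such that \(v^\frown F\) has rank less than \(\beta\) for a large set of \(F\).

Every node has a rank. For an unranked node has a large set of unranked successors. So if some node of length \(n\) is unranked, the nodes whose initial segments of length at least \(n\) are all unranked form a condition \((n,T)\). It has an extension \((n',T')\in\D\), and the nodes of length \(n'\) in \(T'\) have rank \(0\), a contradiction.

Give each node a sign, by recursion on its \(\D_0\)-rank. At rank \(0\), the sign of \(v\) records whether \(p(\D_0,v)\) is in \(\D^+\) or \(\D^-\). At positive rank, it is the sign shared by a large set of successors of smaller rank.

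Let \(E(\D,v)\) be the set of \(F\) satisfying the following:
\begin{enumerate}[(i)]
\item If \(v\) has positive \(\D\)-rank, then \(v^\frown F\) has smaller \(\D\)-rank. If in addition \(\D=\D_0\), then \(v^\frown F\) has the same sign as \(v\).
\item If \(v\rs m\) has \(\D\)-rank \(0\), \(p(\D,v\rs m)=(m,T)\), and \(v\in T\), then \(v^\frown F\in T\).
\end{enumerate}
This is a finite intersection of large sets, so it is large. For \(f\in s^*\) and \(n<\omega\), consider the relation \(F\in E(f(b),v)\), where \(b\in\delta^{<\omega}\), \(f(b)\) is dense open, and \(v\) has length \(n\). It is \(\OD_t\). Apply the induction hypothesis to it, with \((b,v)\) as the parameter. We get a club \(C_{f,n}\in N\) such that
\begin{equation}\label{eq:typical}
F\in E(f(b),v)\quad\text{whenever }F\in[C_{f,n}]^{\gamma_n}_*\text{ and }F(0)>\sup(b^\frown v).
\end{equation}
By Lemma \ref{lma:closure}, \(C=C_0\cap\bigcap_{f,n}C_{f,n}\) is a club in \(N\).

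Now suppose \(F\in[C]^\gamma_*\) and \(F(0)>\sup z\). Cut \(F\) into blocks \(F_n\) of length \(\gamma_n\), and let \(x=\langle z,F_0,F_1,\dots\rangle\). The ordinal \(\nu=\sup F\) is in \(C_0\), and each \(x\rs m\) is bounded in \(\nu\). Take a good \(a\subseteq\nu\) as in Lemma \ref{lma:hull} for \(\mathcal V=\{x\rs m:m<\omega\}\). Let \(K\) be the set of conditions in \(Z(a)\) that \(x\) follows.

We claim that \(K\) is \(Z(a)\)-generic. Let \(\D=f(b)\in Z(a)\) be dense open, with \(b\in a^{<\omega}\). Since \(F\) is cofinal in \(\nu\), \eqref{eq:typical} gives \(F_n\in E(\D,x\rs n)\) for all sufficiently large \(n\). From that point on, by (i), the \(\D\)-ranks of the nodes \(x\rs n\) decrease until some \(x\rs m\) has rank \(0\). By (ii), \(x\) follows \(p(\D,x\rs m)\). This condition is in \(Z(a)\), which proves the claim. Clearly \(\dot y^K\) codes \(x\).

Since \(\D_0\in s^*\), we may take \(b\) to be empty for \(\D_0\). So \(F_n\in E(\D_0,x\rs n)\) for every \(n\). The first node \(x\rs m\) of \(\D_0\)-rank \(0\) therefore has the same sign as \(\langle z\rangle\), and \(p(\D_0,x\rs m)\in K\). By Lemma \ref{lma:transfer}, \((z,F)\in R\) if and only if the sign of \(\langle z\rangle\) is positive. This does not depend on \(F\).
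\end{proof}

\begin{thm}\label{thm:partition}
In \(N\), suppose \(\alpha>\omega\), \(\cf(\alpha)\neq\omega\), and \(\delta=\Theta(V_\alpha)\). Then \(\delta\to(\delta)^\gamma_\rho\) for all \(\gamma<\omega_1\) and \(\rho<\delta\), and the \(\omega\)-club filter on \(\delta\) is a normal \(\delta\)-complete ultrafilter.
\end{thm}
\begin{proof}
Given a coloring \(c\) with values in \(\rho\), apply Proposition \ref{prp:uniform} to the relation \(c(F)=z(0)\). Considering constant sequences \(z\), we obtain a club \(C\), which we may take above \(\rho\), such that \(c\) is constant on \([C]^\gamma_*\). Let \(H\) consist of the elements of \(C\) whose index in its increasing enumeration has the form \(\omega\cdot(i+1)\). Then \(H\) has size \(\delta\), and every increasing \(\gamma\)-sequence from \(H\) is in \([C]^\gamma_*\).

Given subsets \(\langle A_\beta:\beta<\delta\rangle\) of \(\delta\), apply the proposition with \(\gamma=1\) to the relation \(F(0)\in A_{z(0)}\). We obtain one club \(C\) such that for every \(\beta\), the set \(A_\beta\) contains either all or none of the points of \(C\) of cofinality \(\omega\) above \(\beta\). So the \(\omega\)-club filter is an ultrafilter closed under diagonal intersections. It contains the tails of \(\delta\), so it is \(\delta\)-complete.
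\end{proof}

\begin{cor}\label{cor:consistency}
Relative to a Woodin limit of Woodin cardinals, it is consistent with \(\mathrm{ZF}+\mathrm{DC}+\AD\) that the cardinals \(\delta\) satisfying \(\delta\to(\delta)^\gamma_2\) for all \(\gamma<\omega_1\) form a proper class and include \(\Theta^{+n}\) for every \(n<\omega\).
\end{cor}
\begin{proof}
Our hypotheses are consistent relative to a Woodin limit of Woodin cardinals. The model \(N\) contains all reals, so it satisfies AD, and it satisfies DC by Lemma \ref{lma:closure}. Apply Theorem \ref{thm:partition} to successor ordinals \(\alpha\) and use (N2).
\end{proof}

\end{document}
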